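\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Comparison between the $D$-new Modular Degree and the Shimura Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

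\begin{abstract}
Hamidi proved that the Shimura degree, the $D$-new modular degree and the two corresponding congruence numbers of a semistable elliptic curve $E/\Q$ have the same valuation at an odd prime $l$, provided that $E[l]$ is absolutely irreducible and is controllable at all but at most one prime dividing $D$. His proof extends Helm's theory of isogenies between Shimura Jacobians. We prove the same theorem by a dimension count in the classical exact sequences for character groups, together with an induction on $D$. The case $l=3$ needs no separate treatment, and the count also applies to $l=2$ whenever multiplicity one holds for the modular Jacobian.
\end{abstract}

\section{Introduction}

Agashe, Ribet, and Stein \cite{ARS} proved that the modular degree of a semistable elliptic curve $E/\Q$ equals its congruence number. Write the conductor of $E$ as $N=DM$, where $D$ has an even number of prime factors. Up to isogeny, $E$ also occurs in the Jacobian $J^D(M)$ of the Shimura curve of discriminant $D$ and level $M$, and in the $D$-new subvariety $J^1_D(N)$ of $J_0(N)$. The first occurrence gives the Shimura degree $\delta^D(M)$ and the Shimura congruence number $r^D(M)$. The second gives the $D$-new modular degree $\delta^1_D(N)$ and the $D$-new congruence number $r^1_D(N)$ (Definition~\ref{def:numbers}).

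Hamidi \cite{Ham} compared these four integers in two theorems. The first is a formal consequence of the Jacquet--Langlands correspondence.

\begin{thmA}
$r^D(M)=r^1_D(N)$.
\end{thmA}

The second is the main theorem of \cite{Ham}. It addresses the conjecture of Deines \cite{Dei} that $r^1_D(N)=\delta^1_D(N)=\delta^D(M)$.

\begin{thmB}
Let $l$ be an odd prime, and let $\m$ be the maximal ideal of the Hecke algebra given by the eigenvalues of $E$ modulo $l$. Then
\[
\ord_l r^1_D(N)=\ord_l\delta^1_D(N)\geq \ord_l\delta^D(M).
\]
Suppose in addition that $E[l]$ is absolutely irreducible, and that there is at most one prime dividing $D$ at which $\m$ is not controllable (Definition~\ref{def:control}). Then $\delta^D(M)$, $\delta^1_D(N)$, $r^D(M)$ and $r^1_D(N)$ have the same valuation at $l$.
\end{thmB}

Our purpose is to give a short proof of Theorem~B. The difficulty lies in the second assertion, which \cite{Ham} derives from an extension of Helm's multiplicity bound \cite{Helm}. That route describes the isogeny class of a Shimura Jacobian by Hecke modules, using an auxiliary abelian variety $J^{\min}$. It then compares morphisms of abelian varieties with morphisms of character groups, and deduces a tensor product formula relating different discriminants. In general the comparison requires level raising. For $l=3$, \cite{Ham} also invokes level lowering and the Ihara lemma of Manning and Shotton, which is proved by patching.

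We use none of these steps. Suppose that the Shimura Jacobian $J'$ is obtained from $J$ by moving two primes $p,q$ from the level to the discriminant. Let $Y$ be the $\Z$-dual of the character group of $J'$ at $q$. We show directly that
\begin{equation}\label{eq:idea}
\tfrac12\dim J'[\m]\ \leq\ \dim Y/\m Y\ \leq\ \tfrac12\dim J[\m].
\end{equation}
The left inequality needs controllability only at $q$, and the right one only at $p$. Start from $J_0(N)$ and leave the exceptional prime to the end. The last module $Y$ is then cyclic at $\m$, and this forces the degree and the congruence number to agree at $l$.

\begin{rem}
The ideas used here have the following sources. Deducing the equality of a degree and a congruence number from a cyclic Hecke module is the strategy of \cite{ARS}. The count behind \eqref{eq:idea} is modelled on Ribet's treatment of $J^{pq}(1)$ in \cite{RibMult}, which is the closest earlier argument. Yang, and later Cheng and Fu, extended his results to larger discriminants when the residual representation is ramified at no fewer than half of the primes dividing $D$; see \cite[\S1.2]{Man} for an account. In place of ramification we use the argument of Mazur's principle (Lemma~\ref{lem:mazur}; compare \cite[Theorem~6.4]{Rib} and \cite[Lemma~6.5]{Helm}). From \cite{Ham} we keep the use of a dual character group to allow one exceptional prime, and the tangent space argument for the first assertion. Our contribution is the observation that \eqref{eq:idea} holds under controllability alone and is all that Theorem~B requires.
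\end{rem}

We do not recover the multiplicity bound of \cite[Proposition~5.5]{Ham} for an arbitrary number of non-controllable primes. For related results obtained by patching at minimal level, see \cite[Theorems~1.1 and~1.2]{Man}. For further applications of Helm's theory to component groups, see \cite{Ham2}.

Section~2 recalls the geometry that we need. Section~3 gives the cyclicity criterion, and Section~4 proves Theorem~A. In Section~5 we recall multiplicity one for $J_0(N)$ and prove \eqref{eq:idea}. Theorem~B follows in Section~6, and Section~7 treats $l=2$. No result of \cite{Ham} is assumed.

\section{Notation and Background}

Fix $E$ of square-free conductor $N$, with newform $f$. Let $\T\subseteq\End(J_0(N))$ be the ring generated by all Hecke operators $T_n$. Let $\lambda:\T\to\Z$ be the eigensystem of $f$, and put $I=\ker\lambda$. Fix a prime $l$, which is arbitrary unless stated otherwise, and set
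\[
\m=(l,I),\qquad V=E[l].
\]
Thus $\T/\m=\F_l$, and all dimensions are over $\F_l$. If $V$ is irreducible, it depends only on the isogeny class of $E$. For a finitely generated $\T$-module $L$, put
\[
L^*=\Hom(L,\Z),\qquad \nu(L)=\dim L/\m L .
\]

The letter $\Delta$ denotes a divisor of $N$ with an even number of prime factors. We abbreviate $J^\Delta=J^\Delta(N/\Delta)$ and $J^1_\Delta=J^1_\Delta(N)$, so that $J^1=J_0(N)$. By the theorems of Jacquet--Langlands, Ribet and Faltings, $\T$ acts on $J^\Delta$ by the usual Hecke operators, and there is a $\T$-equivariant isogeny over $\Q$
\begin{equation}\label{eq:JL}
J^\Delta\longrightarrow J^1_\Delta
\end{equation}
(see \cite[\S2]{Helm}). On a dual abelian variety we let $t\in\T$ act by $t^\vee$. The Rosati involution of $J^\Delta$ acts on Hecke operators as conjugation by the Atkin--Lehner involution $w_{N/\Delta}$. Composing $w_{N/\Delta}$ with the principal polarization therefore gives a $\T$-equivariant isomorphism
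\begin{equation}\label{eq:dual}
J^\Delta\cong (J^\Delta)^\vee .
\end{equation}

Let $J/\Q$ be a semistable abelian variety. We write $\Tan(J)$ for the Lie algebra of its N\'eron model over $\Z$. We write $\Phi_p(J)$ for the geometric component group of the fiber at $p$, and $\X_p(J)$ for the geometric character group of the toric part of that fiber. The group $G_p=\Gal(\overline{\Q}_p/\Q_p)$ acts on $\X_p(J)$, and this action is unramified.

\begin{thm}[Grothendieck, Raynaud; see \cite{SGA}]\label{thm:ss}
For all primes $p$ and $l$, possibly equal, the following hold functorially in $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $G_p$-equivariant injection $\Hom(\X_p(J),\mu_l)\hookrightarrow J[l]$.
\item If $J$ has purely toric reduction at $p$, the cokernel of this injection is $\X_p(J^\vee)/l\X_p(J^\vee)$, and $\End(J)$ acts faithfully on $\X_p(J)$.
\item The monodromy pairing gives an exact sequence
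\[
0\to\X_p(J^\vee)\to\X_p(J)^*\to\Phi_p(J)\to0 .
\]
\end{enumerate}
\end{thm}

The varieties $J^\Delta$ and $J^1_\Delta$ are semistable, with purely toric reduction at the primes dividing $\Delta$. We need three standard consequences of the description of the bad fibers of modular and Shimura curves.

\begin{thm}[Ribet, Buzzard, Jordan--Livn\'e]\label{thm:ribet}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\mid N$, Frobenius acts on $\X_p(J^1)$ as $T_p$.
\item If $p\mid N/\Delta$, then $T_v-v-1$ annihilates $\Phi_p(J^\Delta)$ for every prime $v\nmid N$.
\item If $pq\mid N/\Delta$, there is an exact sequence
\[
0\to\X_q(J^{\Delta pq})\to\X_p(J^\Delta)\to\X_p\bigl(J^\Delta(N/\Delta q)\bigr)^2\to0
\]
whose first map is $\T$-linear.
\end{enumerate}
\end{thm}

For $\Delta=1$ these are Proposition~3.8, Theorem~3.12 and Theorem~4.1 of \cite{Rib}. The extension to all $\Delta$ rests on \cite{Buz} and \cite{JL}; see \cite{RT} and \cite[\S5]{Helm}.

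\section{Congruence and Modular Numbers}

In this section $J$ is either $J^D$ or $J^1_D$, and $\T_J$ is the image of $\T$ in $\End(J)$. Since $f$ is a newform, there is an idempotent $e\in\T\otimes\Q$ with $\lambda(e)=1$ and $te=\lambda(t)e$ for all $t\in\T$. It gives a decomposition $J=A+B$ with $A\cap B$ finite, where $A$ is an elliptic curve isogenous to $E$ and $B=IJ$. The idempotent acts as $1$ on $A$ and as $0$ on $B$.

\begin{Def}[{\cite[Definition~3.1]{Ham}}]\label{def:numbers}
Let $r(J)$ be the positive generator of the ideal $\{\lambda(t):t\in\T,\ tB=0\}$ of $\Z$, and let $\delta(J)$ be the exponent of $A\cap B$. For $J=J^D$ these numbers are denoted by $r^D(M)$ and $\delta^D(M)$. For $J=J^1_D$ they are denoted by $r^1_D(N)$ and $\delta^1_D(N)$.
\end{Def}

Both numbers are denominators of $e$ in $\End(J)\otimes\Q$. More precisely, for $n\in\Z$,
\begin{equation}\label{eq:denom}
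ne\in\T_J\iff r(J)\mid n,\qquad\qquad ne\in\End(J)\iff\delta(J)\mid n .
\end{equation}
The first equivalence holds because $t$ kills $B$ exactly when $t=\lambda(t)e$ on $J$. The second holds because the map $(a,b)\mapsto na$ on $A\times B$ descends to $J$ exactly when $n$ kills $A\cap B$. In particular, $\delta(J)$ divides $r(J)$.

\begin{prop}\label{prop:cyclic}
Let $L$ be a free $\Z$-module of finite rank with a faithful left or right action of $\End(J)$. If $\nu(L)\leq1$, then $\ord_l r(J)=\ord_l\delta(J)$.
\end{prop}

\begin{proof}
By Nakayama's lemma there are $x\in L$ and $s\in1+\m$ with $sL\subseteq\T x$. Put $\delta=\delta(J)$. Since $\delta e$ acts on $L$, we have $s(\delta e)x=tx$ for some $t\in\T$. The endomorphism $s\delta e-t$ commutes with $\T$ and kills $x$, so it kills $sL$. By faithfulness,
\[
\lambda(s)^2\delta e=s^2\delta e=st\in\T_J .
\]
Hence $\delta\mid r(J)\mid\lambda(s)^2\delta$. This proves the claim, since $\lambda(s)\equiv1\pmod l$.
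\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
The isogeny \eqref{eq:JL} shows that $\T$ acts on $J^D$ and on $J^1_D$ through the same quotient. By \eqref{eq:denom}, both congruence numbers equal the denominator of $e$ in that quotient.
\end{proof}

\section{Multiplicity One}

\subsection{Known Cases}

The only multiplicity one results that we assume are the classical ones for $J_0(N)$.

\begin{thm}[Mazur, Ribet, Wiles]\label{thm:classical}
Let $l$ be odd.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(\Tan(J^1))\leq1$.
\item If $V$ is absolutely irreducible, then $\dim J^1[\m]=2$.
\end{enumerate}
\end{thm}

Part (a) is multiplicity one for differentials, a consequence of the $q$-expansion principle. It holds whether or not $V$ is irreducible; see \cite[\S5]{ARS}, or \cite[Proposition~2.2]{Ces} for this formulation. Part (b) is \cite[Theorem~5.2(b)]{Rib} if $l\nmid N$, and \cite[Theorem~2.1(ii)]{Wil} if $l\mid N$. The latter requires $\m$ to be ordinary, with distinct Jordan--H\"older characters of $G_l$ on $V$. This holds because $E$ has multiplicative reduction at $l$: we have $\lambda(T_l)=\pm1$, and the ratio of the two characters is the mod $l$ cyclotomic character, which is nontrivial.

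\begin{Def}[\cite{Helm,Ham}]\label{def:control}
Let $l$ be odd and $V$ irreducible. The ideal $\m$ is \emph{controllable} at a prime $p\mid N$ if $p=l$, or if $V$ is ramified at $p$, or if $V$ is unramified at $p$ and Frobenius does not act on it as a scalar.
\end{Def}

Say that $V$ is \emph{non-scalar at $p$} if some element of $G_p$ does not act on it as a scalar. Controllability at $p$ implies this condition. Indeed, if $p=l$, the determinant maps $G_l$ onto $\F_l^\times$, whereas scalar matrices have square determinant. If $p\neq l$ and $V$ is ramified at $p$, semistability gives a nontrivial unipotent element in the image of inertia. The remaining case is immediate.

\subsection{Shimura Jacobians}

Assume throughout this subsection that $V$ is absolutely irreducible. Let $J$ be one of the varieties $J^\Delta$ or $J^1_\Delta$. By the Eichler--Shimura relation and the Chebotarev density theorem, every $g\in\Gal(\overline{\Q}/\Q)$ satisfies
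\[
g^2-\operatorname{tr}(g|V)\,g+\det(g|V)=0\quad\text{on }J[\m].
\]
Boston, Lenstra and Ribet \cite{BLR} proved that a module with this property is a direct sum of copies of $V$. Thus
\[
J[\m]\cong V^{d(J)},\qquad\text{where } d(J)=\tfrac12\dim J[\m].
\]
The following proposition is the precise form of \eqref{eq:idea}.

\begin{prop}\label{prop:step}
Let $p$ and $q$ be distinct primes dividing $N/\Delta$, and put $Y=\X_q(J^{\Delta pq})^*$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $V$ is non-scalar at $p$, then $\nu(Y)\leq d(J^\Delta)$.
\item If $V$ is non-scalar at $q$, then $d(J^{\Delta pq})\leq\nu(Y)$.
\end{enumerate}
\end{prop}

The local hypothesis enters through one lemma.

\begin{lem}\label{lem:mazur}
Let $J$ be $J^\Delta$ or $J^1_\Delta$. If $V$ is non-scalar at a prime $p\mid N$, then $\nu(\X_p(J))\leq d(J)$.
\end{lem}

\begin{proof}
Put $X=\X_p(J)$. Since $J$ is equivariantly isogenous to a subvariety of $J^1$, the space $X\otimes\Q$ is a quotient of $\X_p(J^1)\otimes\Q$, compatibly with $\T$ and $G_p$. By Theorem~\ref{thm:ribet}(a), Frobenius acts on $X$ as $T_p$, and hence on $X/\m X$ as a scalar. Theorem~\ref{thm:ss}(a) gives
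\[
\Hom(X/\m X,\mu_l)\hookrightarrow J[\m]\cong V^{d(J)},
\]
and $G_p$ acts on the source through a single character $\chi$. Since $V$ is non-scalar at $p$, its $\chi$-eigenspace has dimension at most $1$. The $\chi$-eigenspace of $V^{d(J)}$ therefore has dimension at most $d(J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
(1) Put $X=\X_p(J^\Delta)$. For some prime $v\nmid N$ we have $T_v-v-1\notin\m$, since otherwise $V$ would be reducible by the Chebotarev and Brauer--Nesbitt theorems. Hence $\Phi_p(J^\Delta)_\m=0$ by Theorem~\ref{thm:ribet}(b). Theorem~\ref{thm:ss}(c) and \eqref{eq:dual} now give $(X^*)_\m\cong X_\m$. The sequence in Theorem~\ref{thm:ribet}(c) consists of free $\Z$-modules, so its dual gives a $\T$-linear surjection $X^*\twoheadrightarrow Y$. By Lemma~\ref{lem:mazur},
\[
\nu(Y)\leq\nu(X^*)=\nu(X)\leq d(J^\Delta).
\]

(2) Put $J=J^{\Delta pq}$ and $Z=\X_q(J)$, so that $Z/lZ=\Hom(Y,\F_l)$. As $J$ has purely toric reduction at $q$, Theorem~\ref{thm:ss}(b) and \eqref{eq:dual} give an exact sequence of $\T$-modules
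\[
0\to\Hom(Z,\mu_l)\to J[l]\to\Hom(Y,\F_l)\to0 .
\]
Take $\m$-torsion, which is left exact, and apply Lemma~\ref{lem:mazur} at $q$. This gives
\[
2d(J)\leq\nu(Z)+\nu(Y)\leq d(J)+\nu(Y).\qedhere
\]
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
We begin with the first assertion. Dualizing the inclusion $J^1_D\subseteq J^1$ and using \eqref{eq:dual} gives a $\T$-equivariant surjection $J^1\to(J^1_D)^\vee$ with connected kernel. For odd $l$, a surjection of semistable abelian varieties over $\Q_l$ with connected kernel is surjective on the Lie algebras of the N\'eron models over $\Z_l$ \cite[Corollary~1.1]{Maz}. By Theorem~\ref{thm:classical}(a),
\[
\nu\bigl(\Tan((J^1_D)^\vee)\bigr)\leq\nu(\Tan(J^1))\leq1 .
\]
The ring $\End(J^1_D)$ acts on $\Tan((J^1_D)^\vee)$ by duality, and this action is faithful because $\Q$ has characteristic zero. Proposition~\ref{prop:cyclic}, Theorem~A and the divisibility $\delta^D(M)\mid r^D(M)$ give
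\begin{equation}\label{eq:first}
\ord_l\delta^1_D(N)=\ord_l r^1_D(N)=\ord_l r^D(M)\geq\ord_l\delta^D(M).
\end{equation}

Now assume the hypotheses of the second assertion. If $D=1$, then $J^D=J^1_D$ and we are done. Otherwise write $D=p_1q_1\cdots p_nq_n$, where $\m$ is controllable at each of these primes except possibly $q_n$. Put $D_i=p_1q_1\cdots p_iq_i$ and $D_0=1$. For $1\leq i<n$, the two parts of Proposition~\ref{prop:step} together give $d(J^{D_i})\leq d(J^{D_{i-1}})$. For the last pair we use only part (1), and obtain
\begin{equation}\label{eq:chain}
\nu\bigl(\X_{q_n}(J^D)^*\bigr)\leq d(J^{D_{n-1}})\leq\dots\leq d(J^1).
\end{equation}
By Theorem~\ref{thm:classical}(b), $d(J^1)=1$. Since $J^D$ has purely toric reduction at $q_n$, the ring $\End(J^D)$ acts faithfully on $\X_{q_n}(J^D)^*$. Proposition~\ref{prop:cyclic} gives $\ord_l r^D(M)=\ord_l\delta^D(M)$, so equality holds throughout \eqref{eq:first}.
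\end{proof}

\section{The Case $l=2$}

Neither Section~3 nor Section~5.2 assumes that $l$ is odd. This yields a supplement to Theorem~B.

\begin{prop}
Let $l=2$ and $D>1$. Suppose that $E[2]$ is absolutely irreducible, that $\dim J_0(N)[\m]=2$, and that at most one prime dividing $D$ splits completely in $\Q(E[2])$. Then $\delta^D(M)$, $\delta^1_D(N)$, $r^D(M)$ and $r^1_D(N)$ have the same valuation at $2$.
\end{prop}

\begin{proof}
The only scalar in $\mathrm{GL}_2(\F_2)$ is the identity, so $V$ is non-scalar at every prime that does not split completely in $\Q(E[2])$. Thus \eqref{eq:chain} holds with $d(J^1)=1$, and Proposition~\ref{prop:cyclic} applies to $J^D$. Next choose $p\mid D$ at which $V$ is non-scalar. Lemma~\ref{lem:mazur} and the inclusion $J^1_D\subseteq J^1$ give
\[
\nu(\X_p(J^1_D))\leq d(J^1_D)\leq d(J^1)=1 .
\]
As $J^1_D$ has purely toric reduction at $p$, Proposition~\ref{prop:cyclic} applies to $J^1_D$ as well. Theorem~A completes the proof.
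\end{proof}

\end{document}
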